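\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\uL}{\bar{L}}
\newcommand{\lL}{\underline{L}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\idom}{\operatorname{int\,dom}}
\newcommand{\argmin}{\operatorname*{argmin}}
\newcommand{\act}[1]{\left\langle #1\right\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}

\title{\textbf{Kernel Symmetry and the Acceleration of Inertial Bregman Proximal Gradient Algorithms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

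\begin{document}
\maketitle

\begin{abstract}
On convex problems that are smooth relative to a kernel $h$, the Bregman proximal gradient method has the rate $O(1/k)$, and for general kernels no first-order method does better. Inertial variants are known to be well defined when $h$ has a positive symmetry coefficient $\alpha$, but no gain from inertia has been established under this assumption. We prove that the assumption suffices for acceleration. A method that extrapolates over dyadic lags attains the rate $O(k^{-1-\alpha/12})$, with an absolute constant, in every dimension. No method attains an exponent above $1+4\alpha$ for all such kernels. For a class of kernels closed under sums and affine substitutions, a rate $O(k^{-\rho})$ with $\rho>1$ is possible if and only if the symmetry coefficients of the class are bounded away from zero. For non-convex problems with upper curvature $\uL$, lower curvature $\lL$ and initial gap $\Delta$, we show that the complexity of finding an $\varepsilon$-stationary point is $(\uL/\lL)^{1-\Theta(\alpha)}\Delta/\varepsilon$.
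\end{abstract}

\section{Introduction}
This paper concerns the composite problem
\begin{equation*}
(\mathcal P)\qquad \inf\left\{\Psi(x)\equiv f(x)+g(x):\ x\in\R^d\right\},
\end{equation*}
where $f$ is convex and possibly non-smooth, and $g$ is differentiable and possibly non-convex. The gradient of $g$ need not be Lipschitz. Its curvature is instead compared with that of a convex kernel $h$, by asking that $\uL h-g$ and $\lL h+g$ be convex. The basic algorithm for this model is the Bregman Proximal Gradient (BPG) method \cite{BBT,LFN,BSTV}, whose rate on convex problems is $O(1/k)$.
\medskip

In the Euclidean case, inertia improves this rate to $O(1/k^2)$, and it allows one to profit from a small ratio $\lL/\uL$ in non-convex problems. Whether it can do the same for other kernels is a central question of the subject \cite{Teb,DTAB}. Mukkamala, Ochs, Pock and Sabach \cite{MOPS} introduced an inertial method, CoCaIn BPG, that estimates $\uL$ and $\lL$ separately. They showed that a nonzero extrapolation is admissible whenever the \emph{symmetry coefficient} $\alpha(h)$ of the Bregman distance is positive, and they observed large gains in experiments. Their complexity bound, however, has the same order as that of BPG.
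\medskip

The known acceleration results compare the geometry of $h$ at different points. They assume that $g$ is smooth and $h$ is strongly convex for one fixed norm \cite{AT}, or a triangle scaling inequality \cite{HRX,GP}, or a bound on the distortion between local dual norms \cite{Sci}. See also \cite{YTT} for recent variants based on the dual geometry. On the negative side, Dragomir, Taylor, d'Aspremont and Bolte \cite{DTAB} proved that $O(1/k)$ is optimal over all kernels, and Aguirre and Ostrovskii \cite{AO} ruled out acceleration for the Shannon entropy, up to a logarithm. To our knowledge, no condition on kernels was known to be both necessary and sufficient, and it was not known whether $\alpha(h)>0$ permits any exponent larger than one.
\medskip

We show that the condition used in \cite{MOPS} to define the inertial step is the one that governs acceleration. It is sufficient for each individual kernel, and it is necessary for classes of kernels closed under sums and affine substitutions. The best possible gain in the exponent is proportional to $\alpha(h)$, for convex and for non-convex problems. Precise statements are listed in Section \ref{S:summary}.
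\medskip

The main idea is as follows. Symmetry allows one extrapolation of relative length about $\alpha(h)$, which by itself gains a constant factor. We arrange for this gain to be collected once on every dyadic time scale. Joining two runs by one long step is borrowed from the silver step sizes of Altschuler and Parrilo \cite{AP} and related schedules \cite{GSW}, whose analysis relies on Euclidean interpolation inequalities that are unavailable here. The reduction of non-convex to convex problems follows \cite{CDHS,PLDMH}. The lower bounds adapt the chains of \cite{Nes,CDHS2,ZG} to the model of \cite{DTAB}.

\paragraph{A simple illustrative example.}
Let $f\equiv0$ and $h=\frac12\|\cdot\|^2$. Our method takes gradient steps. After steps $2,4,6,8,\dots$ it adds $\gamma$ times the displacement made during the last $1,2,1,4,\dots$ steps. If $g$ is linear, then $2^j$ iterations travel about $(2+\gamma/2)^j$ times as far as one gradient step. We will prove that the worst-case error on convex problems falls by the same factor, and that this remains true for any kernel if we extrapolate the vectors $\nabla h(x^k)$ with $\gamma=\alpha(h)/4$.

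The kernel $h(t)=t^4$ shows how this differs from triangle scaling, which requires
\[
D_h\big((1-\theta)x+\theta z,(1-\theta)x+\theta z'\big)\le G\,\theta^{\rho}D_h(z,z').
\]
With $x=1$, $z'=0$ and $z\to0$, the left side has order $z^2$ and the right side has order $z^4$. So the inequality fails for all $G$ and $\rho$, although $\alpha(h)>0$.
\bigskip

\noindent{\bf Notation.} Terms from convex analysis are used as in \cite{Roc}. The conjugate of $h$ is $h^*$.

\section{The Bregman Framework}
A \emph{kernel} is a convex function $h:\R^d\to(-\infty,+\infty]$ of Legendre type. That is, $h$ is closed, essentially smooth, and strictly convex on $\idom h$. Its Bregman distance is
\[
D_h(x,y)=h(x)-h(y)-\act{\nabla h(y),x-y}.
\]

\subsection{The Symmetry Coefficient}
\begin{definition}[Symmetry Coefficient \cite{BBT}]
For a kernel $h$, let
\[
\alpha(h)=\inf\left\{\frac{D_h(x,y)}{D_h(y,x)}:\ x,y\in\idom h,\ x\ne y\right\}\in[0,1].
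\]
\end{definition}
The inequality $D_h(x,y)\ge\alpha D_h(y,x)$ is preserved by sums, by affine substitutions and by adding affine functions. Many kernels therefore satisfy it with $\alpha>0$ independent of the dimension; see \cite{NG} for homogeneous kernels.

Another example is any strictly convex polynomial of degree $p$. With $\varphi(t)=h(y+t(x-y))$, the two distances are $\int_0^1(1-t)\varphi''$ and $\int_0^1t\varphi''$. Gauss quadrature with $\lceil p/2\rceil$ nodes computes both exactly. Hence $\alpha(h)\ge t_1/(1-t_1)$, where $t_1$ is the smallest node in $[0,1]$. For quartic kernels this bound is $2-\sqrt3$.

\begin{lemma}[Growth of Symmetric Kernels]\label{L:growth}
Let $\alpha(h)\ge\alpha>0$. Then $\dom h=\R^d$, $h$ is supercoercive, and $\nabla h$ is a bijection of $\R^d$ with inverse $\nabla h^*$. Moreover, if $t\ge1$ and $\nabla h(y)=\nabla h(z)+t(\nabla h(x)-\nabla h(z))$, then
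\begin{equation}\label{E:growth}
D_h(z,y)\le t^{1+1/\alpha}D_h(z,x).
\end{equation}
\end{lemma}
\begin{proof}
Fix $w\in\idom h$ and $v\ne0$, and put $\varphi(t)=D_h(w+tv,w)$. As long as $w+tv\in\idom h$, we have $t\varphi'(t)=\varphi(t)+D_h(w,w+tv)$. Thus, for $t>0$,
\[
(1+\alpha)\varphi(t)\le t\varphi'(t)\le(1+1/\alpha)\varphi(t).
\]
By the upper bound, $\varphi(t)/t^{1+1/\alpha}$ is nonincreasing, so $\varphi$ and $\varphi'$ cannot blow up at a finite $t$. By essential smoothness \cite[Lemma 26.2]{Roc}, the ray never meets the boundary of the domain. Hence $\dom h=\R^d$.

By the lower bound, $\varphi(t)\ge t^{1+\alpha}\varphi(1)$ for $t\ge1$, so $h$ is supercoercive. Therefore $h^*$ is a kernel with full domain and $\nabla h^*=(\nabla h)^{-1}$.

Finally, $D_{h^*}(\nabla h(y),\nabla h(z))=D_h(z,y)$, so $\alpha(h^*)=\alpha(h)$. The monotonicity of $\varphi(t)/t^{1+1/\alpha}$, applied to $h^*$ at the point $\nabla h(z)$, gives \eqref{E:growth}.
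\end{proof}

\subsection{The Bregman Proximal Gradient Step}
The following hypotheses are in force until the end of Section \ref{S:conv}.
\begin{assumption}\label{A}
\begin{itemize}
\item[(i)] $h$ is a kernel with $\alpha(h)\ge\alpha>0$.
\item[(ii)] $f$ is proper, lower semicontinuous and convex.
\item[(iii)] $g$ is continuously differentiable, and $\uL h-g$ and $\lL h+g$ are convex, where $\uL>0$ and $\lL\ge0$.
\end{itemize}
\end{assumption}
If only $f+\ell h$ is convex for some $\ell>0$, we replace $(f,g,\lL)$ by $(f+\ell h,\,g-\ell h,\,\lL+\ell)$. This covers the semi-convex $f$ and strongly convex $h$ of \cite{MOPS}.

By Lemma \ref{L:growth}, the BPG mapping
\[
T_\tau(y)=\argmin_u\left\{f(u)+\act{\nabla g(y),u-y}+\tfrac1\tau D_h(u,y)\right\}
\]
is well defined and single-valued for all $\tau>0$ and $y\in\R^d$. The next inequality is standard.

\begin{lemma}[One Step]\label{L:step}
Let $x=T_\tau(y)$, and suppose that
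\begin{equation}\label{E:major}
g(x)\le g(y)+\act{\nabla g(y),x-y}+\tfrac1\tau D_h(x,y),
\end{equation}
which always holds when $\tau\le1/\uL$. Then, for all $u\in\dom f$,
\begin{equation}\label{E:step}
\tau\big(\Psi(x)-\Psi(u)\big)+D_h(u,x)\le(1+\tau\lL)D_h(u,y).
\end{equation}
\end{lemma}
\begin{proof}
Let $Q$ be the function minimized by $T_\tau(y)$. Since $Q-h/\tau$ is convex and $0\in\partial Q(x)$, we have $Q(x)+D_h(u,x)/\tau\le Q(u)$. By \eqref{E:major}, $\Psi(x)\le g(y)+Q(x)$. By the convexity of $\lL h+g$, we have $g(y)+Q(u)\le\Psi(u)+(\lL+1/\tau)D_h(u,y)$. Combining the three inequalities gives \eqref{E:step}.
\end{proof}

\section{The Dyadic Inertial Bregman Proximal Gradient Method}
\subsection{The Algorithm}
For an even integer $k$, let $2^j$ be the largest power of two dividing $k$, and set $m(k)=k-2^{j-1}$.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
{\bf Dyadic Inertial BPG}\\
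{\bf Input.} A step size $\tau>0$ and an extrapolation parameter $0<\gamma\le1/4$.\\
{\bf Initialization.} $y^0=x^0\in\R^d$.\\
{\bf General Step.} For $k=1,2,\dots$, compute $x^k=T_\tau(y^{k-1})$. If $k$ is odd, set $y^k=x^k$. If $k$ is even, define $y^k$ by
\begin{equation}\label{E:extra}
\nabla h(y^k)=\nabla h(x^k)+\gamma\left(\nabla h(x^k)-\nabla h(x^{m(k)})\right).
\end{equation}
The parameters are \emph{admissible} if \eqref{E:major} holds at every pair $(x,y)=(x^k,y^{k-1})$ and, for every even $k$,
\begin{equation}\label{E:test}
D_h(x^{m(k)},y^k)\le\left(\tfrac43+\gamma\right)D_h(x^{m(k)},x^k).
\end{equation}
}}
\end{center}

An iteration uses one gradient of $g$, one proximal step, and at most one evaluation of $\nabla h^*$. It suffices to store the latest iterate for each power of two, so the memory is $O(\log k)$ vectors. Condition \eqref{E:test} plays the role of the extrapolation test in \cite{MOPS}. The differences are that we extrapolate in the dual space and that the lag varies.

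\subsection{Summary of the Results}\label{S:summary}
Throughout, we put
\[
\rho=\log_2(2+\alpha/8)\ge1+\alpha/12,\qquad q=\min\{2,1+4\alpha\}.
\]
\begin{itemize}
\item \emph{Acceleration.} On convex problems, the method has error at most $3\uL D_h(x^*,x^0)/k^\rho$ after $k$ iterations (Theorem \ref{T:convex}).
\item \emph{Non-convex problems.} An $\varepsilon$-stationary point is found in $O((\uL/\lL)^{1/\rho}\Delta/\varepsilon)$ iterations (Theorem \ref{T:nonconvex}). A backtracking version does not need $\lL$, and improves the bound of \cite{MOPS} by a power of $\lL/\uL$ (Theorem \ref{T:back}).
\item \emph{Lower bounds.} In Theorems \ref{T:convex} and \ref{T:nonconvex}, no method can replace $\rho$ by a number larger than $q$ (Theorems \ref{T:lowconvex} and \ref{T:lownonconvex}).
\item \emph{Characterization.} A class of kernels closed under sums and affine substitutions can be accelerated if and only if $\inf\alpha(h)>0$ on the class (Theorem \ref{T:char}).
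\end{itemize}
We determine the optimal gain in the exponent only up to an absolute factor. At $\alpha=1$, for instance, Nesterov's method has exponent $2$ and ours does not. The characterization concerns classes, and a particular kernel with $\alpha(h)=0$ may have further structure that a special method can exploit.

\section{Well-Posedness of Dyadic Inertial BPG}
The point $y^k$ exists by Lemma \ref{L:growth}. We now show that admissible parameters exist, and we compute what one extrapolation costs.

\begin{lemma}[Cost of Extrapolation]\label{L:extra}
Let $\nabla h(y)=\nabla h(x)+\gamma(\nabla h(x)-\nabla h(z))$ with $\gamma>0$.
\begin{itemize}
\item[(i)] For every $u$,
\[
D_h(u,y)=D_h(u,x)+\gamma\big[D_h(u,x)-D_h(u,z)\big]+\big[D_h(z,y)-(1+\gamma)D_h(z,x)\big].
\]
\item[(ii)] If $\gamma\le\alpha/4$, then $D_h(z,y)\le(\frac43+\gamma)D_h(z,x)$.
\end{itemize}
In particular, any $\tau\le1/\uL$ and $\gamma\le\alpha/4$ are admissible.
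\end{lemma}
\begin{proof}
The two sides in (i) have the same gradient in $u$, and they agree at $u=z$.

For (ii), let $s=1/(4\gamma)-1\ge0$. Then $(1+\gamma)^s\le e^{s\gamma}\le(1-s\gamma)^{-1}=(\frac34+\gamma)^{-1}$. Since $1+1/\alpha\le2+s$,
\[
(1+\gamma)^{1+1/\alpha}\le\frac{(1+\gamma)^2}{\frac34+\gamma}=1+\gamma+\frac{1+\gamma}{3+4\gamma}\le\frac43+\gamma .
\]
Now apply \eqref{E:growth} with $t=1+\gamma$.
\end{proof}

The weights in the analysis are defined by
\begin{equation}\label{E:weights}
A_0=1,\qquad a_0=0,\qquad A_{j+1}=2A_j+a_j,\qquad a_{j+1}=\gamma(A_j+a_j).
\end{equation}
\begin{lemma}[Growth of the Weights]\label{L:weights}
For all $j\ge0$ we have $a_j\le A_j/7$ and $A_j\ge\frac{16}{17}(2+\gamma/2)^j$.
\end{lemma}
\begin{proof}
The ratio $\theta_j=a_j/A_j$ satisfies $\theta_{j+1}=\gamma(1+\theta_j)/(2+\theta_j)$. If $0\le\theta_j\le\frac17$, then $\gamma/2\le\theta_{j+1}\le\frac14\cdot\frac8{15}<\frac17$. Hence $A_1=2$ and $A_{j+1}\ge(2+\gamma/2)A_j$ for $j\ge1$. Finally, $2/(2+\gamma/2)\ge16/17$.
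\end{proof}

\section{Convergence Analysis of Dyadic Inertial BPG}\label{S:conv}
\subsection{Descent on Dyadic Blocks}
In this subsection $g$ is convex, so that \eqref{E:step} holds with $\lL=0$. Write
\[
F_k(u)=\tau\big(\Psi(x^k)-\Psi(u)\big).
\]
A \emph{block of level $j$} is a set of iterations $s+1,\dots,e$, where $s$ is a multiple of $2^j$ and $e=s+2^j$. It starts from $y^s$ and ends at $x^e$.

The next proposition says that each block ends with a surplus $S$. One third of the surplus pays for the extrapolation that follows the block. The rest protects against a rise of $\Psi$ over the next block.

\begin{proposition}[Block Descent]\label{P:block}
Let the parameters be admissible. For each block of level $j$ there is a number $S\ge0$ such that, for all $u\in\dom f$,
\begin{equation}\label{E:I}
A_jF_e(u)+D_h(u,x^e)+S\le D_h(u,y^s).
\end{equation}
If $e/2^j$ is odd, then also
\begin{equation}\label{E:II}
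a_jF_e(u)+D_h(u,y^e)\le D_h(u,x^e)+S/3.
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $j$. For $j=0$ take $S=0$. Then \eqref{E:I} is Lemma \ref{L:step}, and \eqref{E:II} holds because $y^e=x^e$ for odd $e$.

Consider a block of level $j+1$, and let $m=s+2^j$ be its midpoint. Its two halves are blocks of level $j$. Since $m/2^j$ is odd, both inequalities hold for the first half. Denote the surplus of the first half by $3C$, and put
\[
A=A_j,\qquad a=a_j,\qquad\theta=a/A,\qquad B=D_h(x^m,x^e),\qquad\delta=\tau\big(\Psi(x^m)-\Psi(x^e)\big).
\]
Note that $F_m=F_e+\delta$. Add \eqref{E:II} for the first half to \eqref{E:I} for the second half, and drop the surplus of the second half. This gives
\begin{equation}\label{E:tail}
(A+a)F_e(u)+a\delta+D_h(u,x^e)\le D_h(u,x^m)+C.
\end{equation}
At $u=x^m$ we have $F_e(u)=-\delta$, so \eqref{E:tail} yields
\begin{equation}\label{E:delta}
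A\delta\ge B-C.
\end{equation}
Next, add \eqref{E:I} for the first half to \eqref{E:tail}:
\[
(2A+a)F_e(u)+(A+a)\delta+D_h(u,x^e)+2C\le D_h(u,y^s).
\]
By \eqref{E:delta}, inequality \eqref{E:I} holds at level $j+1$ with
\[
S=(1+\theta)(B-C)+2C=(1+\theta)B+(1-\theta)C\ge0.
\]

Now suppose that $e/2^{j+1}$ is odd, so that $m(e)=m$. Lemma \ref{L:extra}(i) and \eqref{E:test} give
\[
D_h(u,y^e)\le D_h(u,x^e)+\gamma\big[D_h(u,x^e)-D_h(u,x^m)\big]+B/3.
\]
By \eqref{E:delta} we have $a\delta\ge-\theta C$. Hence, by \eqref{E:tail}, the bracket is at most $-(A+a)F_e(u)+(1+\theta)C$. Therefore
\[
a_{j+1}F_e(u)+D_h(u,y^e)\le D_h(u,x^e)+B/3+\gamma(1+\theta)C.
\]
Since $\gamma\le\frac14$ and $\theta\le\frac17$, we have $\gamma(1+\theta)\le\frac27\le(1-\theta)/3$. The last two terms thus sum to at most $S/3$, which proves \eqref{E:II}.
\end{proof}

\begin{theorem}[Acceleration for Every Symmetric Kernel]\label{T:convex}
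Suppose that Assumption \ref{A} holds and that $g$ is convex. For admissible parameters, all $j\ge0$ and all $u\in\dom f$,
\begin{equation}\label{E:main}
\tau A_j\big(\Psi(x^{2^j})-\Psi(u)\big)+D_h(u,x^{2^j})\le D_h(u,x^0).
\end{equation}
In particular, with $\tau=1/\uL$ and $\gamma=\alpha/4$, we have for all $k\ge1$
\[
\min_{1\le i\le k}\Psi(x^i)-\Psi(u)\le\frac{3\uL D_h(u,x^0)}{k^\rho},\qquad\rho=\log_2\left(2+\frac\alpha8\right)\ge1+\frac\alpha{12}.
\]
\end{theorem}
\begin{proof}
Inequality \eqref{E:main} is \eqref{E:I} with $s=0$. If $2^j\le k<2^{j+1}$, then Lemma \ref{L:weights} gives $A_j\ge\frac{16}{17}(k/2)^\rho\ge k^\rho/3$. The bound on $\rho$ follows from the concavity of the logarithm and $\log_2(17/16)>1/12$.
\end{proof}

\begin{remark}[Relative Strong Convexity]
If $\Psi-\mu h$ is convex for some $0<\mu\le\uL$ and $x^*$ minimizes $\Psi$, then $\Psi(x)-\Psi(x^*)\ge\alpha\mu D_h(x^*,x)$. By \eqref{E:main}, a run of $O((\uL/(\alpha\mu))^{1/\rho})$ iterations halves $D_h(x^*,\cdot)$. Restarting therefore gives linear convergence with a sublinear dependence on the condition number $\uL/\mu$.
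\end{remark}

\subsection{Complexity for Non-Convex Problems}
We now allow $g$ to be non-convex. We fix $x^0\in\dom f$ and assume that $\Psi(x^0)-\inf\Psi\le\Delta<\infty$. For $\lL>0$ we measure stationarity through the Bregman--Moreau envelope, in the spirit of \cite{ZH,DDM}:
\begin{equation}\label{E:gap}
\GG(x)=\Psi(x)-\min_u\left\{\Psi(u)+2\lL D_h(u,x)\right\}\ge0 .
\end{equation}
The function minimized here is convex, so $\GG(x)=0$ exactly when $0\in\partial f(x)+\nabla g(x)$. In the Euclidean case, $\GG(x)\le\varepsilon$ implies that the minimizer in \eqref{E:gap} has a subgradient of squared norm at most $4\lL\varepsilon$.

For $0<\mu\le\uL$ and a point $\bar x$, define $M_\mu(\bar x)$ as follows. Run Dyadic Inertial BPG from $\bar x$ on the pair $(f,\,g+\mu D_h(\cdot,\bar x))$, with $\tau=1/(\uL+\mu)$ and $\gamma=\alpha/4$. Return $x^{2^j}$ for the least $j$ such that $A_j\ge1+\uL/\mu$.

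\begin{lemma}[Accelerated Proximal Step]\label{L:macro}
Computing $M_\mu(\bar x)$ takes at most $5(\uL/\mu)^{1/\rho}$ iterations. If $\mu\ge\lL$, then
\[
\Psi(M_\mu(\bar x))\le\min_u\left\{\Psi(u)+2\mu D_h(u,\bar x)\right\}.
\]
\end{lemma}
\begin{proof}
By the minimality of $j$, we have $\frac{16}{17}2^{\rho(j-1)}\le A_{j-1}\le2\uL/\mu$, which gives the count. If $\mu\ge\lL$, then $g+\mu D_h(\cdot,\bar x)$ is convex and has upper constant $\uL+\mu$. Apply \eqref{E:main} to the regularized problem and use $\tau A_j\ge1/\mu$.
\end{proof}

\begin{theorem}[Non-Convex Complexity]\label{T:nonconvex}
Suppose that Assumption \ref{A} holds with $0<\lL\le\uL$. Starting from $\bar x=x^0$, repeat $\bar x\leftarrow M_{\lL}(\bar x)$ until a step would decrease $\Psi$ by at most $\varepsilon$. The point from which that step was tried satisfies $\GG(\bar x)\le\varepsilon$, and the total number of iterations is at most
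\[
5\left(\frac{\uL}{\lL}\right)^{1/\rho}\left(\frac\Delta\varepsilon+1\right).
\]
\end{theorem}
\begin{proof}
By Lemma \ref{L:macro}, the step from $\bar x$ decreases $\Psi$ by at least $\GG(\bar x)$. At most $\Delta/\varepsilon$ steps can decrease $\Psi$ by more than $\varepsilon$.
\end{proof}

\subsection{Implementing the Backtracking Procedures}
\paragraph{Step size and extrapolation.}
Both admissibility conditions can be checked during the run, so Theorem \ref{T:convex} can be used without knowing $\uL$ or $\alpha$. Start with any $\tau_0>0$ and with $\gamma=1/4$. If \eqref{E:major} fails, halve $\tau$. If \eqref{E:test} fails, halve $\gamma$. In either case, begin a new run from the last accepted iterate of the form $x^{2^j}$, or from the same starting point if there is none.

By Lemma \ref{L:extra}, there are at most $r=\lceil\log_2(1/\alpha)\rceil+\lceil\log_2\max\{1,\tau_0\uL\}\rceil$ restarts, and always $\gamma\ge\alpha/8$. By \eqref{E:main}, the distance $D_h(x^*,\cdot)$ from a minimizer does not increase from one starting point to the next. Among the first $k$ iterations, some run has at least $k/(r+1)-1$ accepted ones. The best error is therefore $O(k^{-1-\alpha/24})$.

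\paragraph{Lower curvature.}
We now take $\uL$ and $\alpha$ as known and search for $\lL$. We use the residual
\[
\operatorname{res}(x)=\uL D_h\big(x,T_{1/\uL}(x)\big),
\]
which is the analogue of the quantity bounded in \cite[Proposition 5.2]{MOPS}. By \eqref{E:step} with $u=y$, a plain BPG step from $x$ decreases $\Psi$ by at least $\operatorname{res}(x)$. So BPG reaches $\operatorname{res}\le\varepsilon$ in $O(\Delta/\varepsilon)$ steps, and this is also the order obtained in \cite{MOPS}.

\begin{center}
\fbox{\parbox{0.92\textwidth}{
{\bf Concave Backtracking}\\
{\bf Input.} $\varepsilon>0$ and a power of two $n_0\ge1$.\\
{\bf Initialization.} $n=n_0$ and $\bar x=x^0$.\\
{\bf General Step.} While $n\ge1$, set $\mu=\alpha\uL/(8n)$ and compute $x^+=M_\mu(\bar x)$.
\begin{itemize}
\item If $\Psi(x^+)\le\Psi(\bar x)-n\varepsilon/2$, accept the step: $\bar x\leftarrow x^+$.
\item Otherwise, make $n$ trial BPG steps from $\bar x$ with step size $1/\uL$. Stop if one of them starts at a point with $\operatorname{res}\le\varepsilon$. If none does, halve $n$.
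\end{itemize}
If $n<1$, run plain BPG from $\bar x$ until $\operatorname{res}\le\varepsilon$.
}}
\end{center}

\begin{theorem}[Adaptation to the Lower Curvature]\label{T:back}
Under Assumption \ref{A}, let $\kappa=\max\{\lL/\uL,\,1/n_0\}$. Concave Backtracking finds a point with $\operatorname{res}\le\varepsilon$ in at most
\[
\frac C\alpha\left(\kappa^{1-1/\rho}\,\frac\Delta\varepsilon+n_0\right)
\]
iterations, where $C$ is an absolute constant.
\end{theorem}
\begin{proof}
We first show that $n$ is halved only if $\mu<\lL$. Suppose that $\mu\ge\lL$, and let $z^0=\bar x,z^1,\dots,z^n$ be trial steps with $\operatorname{res}(z^t)>\varepsilon$ for all $t<n$. Then $W=\Psi(z^0)-\Psi(z^n)>n\varepsilon$. With $\tau=1/\uL$ and $u=z^0$, inequality \eqref{E:step} gives
\[
D_h(z^0,z^{t+1})\le(1+\tau\mu)D_h(z^0,z^t)+\tau W .
\]
Hence $D_h(z^0,z^n)\le n\tau We^{n\tau\mu}$. Since $n\tau\mu=\alpha/8$, symmetry yields
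\[
2\mu D_h(z^n,z^0)\le\tfrac14e^{1/8}W\le W/2.
\]
By Lemma \ref{L:macro}, $\Psi(x^+)\le\Psi(\bar x)-W/2$. So the step would have been accepted, which proves the claim.

It follows that every value taken by $n$ satisfies $1/n\le16\kappa/\alpha$. An accepted step costs at most $40n^{1/\rho}/\alpha$ iterations and gains at least $n\varepsilon/2$. Accepted steps therefore cost in total at most
\[
\frac{80}\alpha\left(\frac{16\kappa}\alpha\right)^{1-1/\rho}\frac\Delta\varepsilon .
\]
The factor $(16/\alpha)^{1-1/\rho}$ is bounded by an absolute constant, because $1-1/\rho\le\alpha/11$.

Each value of $n$ is rejected at most once, at a cost of at most $41n/\alpha$. These costs sum to at most $82n_0/\alpha$. The final BPG phase costs at most $\Delta/\varepsilon+1$. It occurs only if $\kappa\ge\alpha/8$, and then $\kappa^{1-1/\rho}$ is bounded below by a positive absolute constant.
\end{proof}

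\section{Lower Bounds and the Necessity of Symmetry}
In this section $f\equiv0$, and kernels may have any domain.

Following \cite{DTAB}, a \emph{Bregman first-order method} starts from $x^0$ and forms new vectors by taking linear combinations of earlier ones and by applying $\nabla g$, $\nabla h$ or $\nabla h^*$ to them. The coefficients are arbitrary. We count only the evaluations of $\nabla g$. This model contains BPG, CoCaIn BPG and the methods above.

For a class $\HH$ of kernels, in any dimensions, let $R_k(\HH)$ be the infimum of the numbers $R$ for which some method, using $k$ evaluations, always returns a point $x$ with
\[
g(x)-g(x^*)\le R\,\uL D_h(x^*,x^0).
\]
The requirement applies to all $h\in\HH$, all $x^0\in\idom h$, and all convex differentiable $g$ that have a minimizer $x^*\in\idom h$ and for which $\uL h-g$ is convex on $\idom h$.

\subsection{Convex Problems}
Let $E_k\subset\R^n$ be the span of the first $k$ coordinate vectors, and let $P_k$ be the orthogonal projection onto $E_k$.

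\begin{lemma}[Slow Propagation]\label{L:chain}
Suppose that $0\in\idom h$, that $h(P_kx)\le h(x)$ for all $x$ and $k$, and that $\nabla g$ maps $E_k$ into $E_{k+1}$ for all $k<n$. Then a method started at $0$ that has used $k$ evaluations has formed only vectors in $E_k$.
\end{lemma}
\begin{proof}
It suffices to show that $\nabla h$ and $\nabla h^*$ preserve $E_k$. A point $x\in E_k\cap\idom h$ minimizes $h$ on $x+E_k^\perp$, so $\nabla h(x)\in E_k$. For $p\in E_k$, the point $x=\nabla h^*(p)$ is the unique minimizer of $h-\act{p,\cdot}$. The point $P_kx$ is also a minimizer, so $x\in E_k$.
\end{proof}

The hard kernels are built from the two-variable function $\varphi(a-b)+\varphi(a+b)$. Its first term supplies the curvature needed by a chain. Its second term makes it even in $b$, so that the mirror map does not move along the chain.

\begin{proposition}[Convex Chain]\label{P:chain}
Let $\varphi$ be a kernel on $\R$ with $0\in\idom\varphi$ and $\varphi(0)=\varphi'(0)=0$. Let $k\ge1$ and $t>0$ satisfy $4kt\in\idom\varphi$. On $\R^n$ with $n=2k$, and with the convention $x_{n+1}=0$, define
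\begin{align*}
h(x)&=\sum_{i=1}^n\big[\varphi(x_i-x_{i+1})+\varphi(x_i+x_{i+1})\big],\\
g(x)&=\sum_{i=1}^n\varphi(x_i-x_{i+1})-\varphi'(t)x_1 .
\end{align*}
Then $h$ is a kernel, $g$ and $h-g$ are convex, and $g$ has a minimizer $x^*\in\idom h$. Every point $x$ formed from $x^0=0$ with $k$ evaluations satisfies
\begin{equation}\label{E:lower}
g(x)-g(x^*)\ge\frac{t\varphi'(t)-\varphi(t)}{4\varphi(4kt)}\,D_h(x^*,0).
\end{equation}
\end{proposition}
\begin{proof}
The differences $x_i-x_{i+1}$ determine $x$, so $h$ is strictly convex on $\idom h$. The origin is interior to the domain of every summand. By the subdifferential sum and chain rules, $\partial h$ is at most single-valued, so $h$ is essentially smooth \cite[Theorem 26.1]{Roc}. The convexity of $g$ and $h-g$ is clear.

Since $\varphi\ge0=\varphi(0)$ and $2\varphi(a)\le\varphi(a-b)+\varphi(a+b)$, we have $h(P_ix)\le h(x)$ for every $i$. Since $\varphi'(0)=0$, the gradient $\nabla g$ maps $E_i$ into $E_{i+1}$. By Lemma \ref{L:chain}, $x\in E_k$.

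Put $\psi=t\varphi'(t)-\varphi(t)$. We can write $g$ as the sum of the $n$ terms $\varphi(s_i)-\varphi'(t)s_i$, where $s_i=x_i-x_{i+1}$. Each term is at least $-\psi$, with equality at $s_i=t$. Thus $x_i^*=(n+1-i)t$ and $g(x^*)=-2k\psi$.

On $E_k$ the last $k$ terms vanish, so $g(x)-g(x^*)\ge k\psi$. Finally, $D_h(x^*,0)=h(x^*)\le2n\varphi(2nt)=4k\varphi(4kt)$.
\end{proof}

\begin{lemma}[Power Kernels]\label{L:power}
For $\varphi(t)=|t|^q$ with $q=\min\{2,1+4\alpha\}$, we have $\alpha(\varphi)\ge\alpha$ and $D_\varphi(a+b,a)\le2|b|^q$ for all $a,b$.
\end{lemma}
\begin{proof}
If $q=2$, then $\alpha(\varphi)=1$ and the claims are clear. Let $q<2$, $x\ne y$ and $M=\max\{|x|,|y|\}$. Between $x$ and $y$ we have $\varphi''\ge q(q-1)M^{q-2}$, so
\[
D_\varphi(x,y)\ge\tfrac12q(q-1)M^{q-2}(x-y)^2 .
\]
Treating equal and opposite signs of $x,y$ separately, we get
\[
|\varphi'(x)-\varphi'(y)|\le2qM^{q-2}|x-y|\qquad\text{and}\qquad|\varphi'(x)-\varphi'(y)|\le2q|x-y|^{q-1}.
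\]
The first bound gives $D_\varphi(y,x)\le2qM^{q-2}(x-y)^2$. Hence $\alpha(\varphi)\ge(q-1)/4=\alpha$. Integrating the second bound gives the remaining claim.
\end{proof}

\begin{theorem}[The Optimal Exponent Is $1+\Theta(\alpha)$]\label{T:lowconvex}
Let $0<\alpha\le1$, and let $\HH_\alpha$ be the class of all kernels with $\alpha(h)\ge\alpha$. For all $k\ge1$,
\[
\frac{q-1}{64}\,k^{-q}\ \le\ R_k(\HH_\alpha)\ \le\ 3k^{-\rho},\qquad\text{where}\quad1+\frac\alpha{12}\le\rho\le q\le1+4\alpha .
\]
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{T:convex}. For the lower bound, apply Proposition \ref{P:chain} with $\varphi(t)=|t|^q$. The resulting kernel is in $\HH_\alpha$ by Lemma \ref{L:power}, and the ratio in \eqref{E:lower} equals $(q-1)/(4(4k)^q)$.
\end{proof}

\subsection{Characterization of the Classes That Can Be Accelerated}
\begin{definition}[Stable Class]
A class $\HH$ of kernels is \emph{stable} if it contains every kernel of the form $\ell+\sum_{i=1}^rh_i\circ B_i$, where $h_i\in\HH$, the maps $B_i$ are affine, and $\ell$ is an affine function.
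\end{definition}
Each $\HH_\alpha$ is stable. Every kernel $h_0$ generates a stable class, on which the infimum of the symmetry coefficient is $\alpha(h_0)$. For example, $-\log t$ generates the logarithmic barriers of polyhedra.

\begin{theorem}[Symmetry Is Necessary and Sufficient]\label{T:char}
For a stable class $\HH$, the following are equivalent:
\begin{itemize}
\item[(i)] $\inf_{h\in\HH}\alpha(h)>0$;
\item[(ii)] $R_k(\HH)=O(k^{-p})$ for some $p>1$;
\item[(iii)] $\sum_kR_k(\HH)<\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem \ref{T:convex} shows that (i) implies (ii), and clearly (ii) implies (iii).

Assume (iii), and choose $K$ with $\sum_{k\ge K}R_k(\HH)\le1/32$. Take $h_0\in\HH$ and distinct points $x,y\in\idom h_0$. Put $\varphi(t)=D_{h_0}(y+t(x-y),y)$. This is a kernel on $\R$ with $[0,1]\subset\idom\varphi$. By stability, the kernel built from $\varphi$ in Proposition \ref{P:chain} belongs to $\HH$. So, for $0<t\le1/(4k)$, inequality \eqref{E:lower} gives
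\[
\left(\frac{\varphi(t)}t\right)'=\frac{t\varphi'(t)-\varphi(t)}{t^2}\le\frac{4R_k(\HH)\varphi(1)}{t^2}.
\]
Integrate over $[\frac1{4(k+1)},\frac1{4k}]$ and sum over $k\ge K$. Since $\varphi(t)/t\to0$ as $t\downarrow0$, we obtain for $\theta=1/(4K)$
\[
\frac{\varphi(\theta)}\theta\le16\,\varphi(1)\sum_{k\ge K}R_k(\HH)\le\frac{\varphi(1)}2 .
\]
By convexity, $\varphi(1)-(1-\theta)\varphi'(1)\le\varphi(\theta)\le\frac\theta2\varphi(1)$. Hence
\[
D_{h_0}(y,x)=\varphi'(1)-\varphi(1)\ge\tfrac\theta2\varphi(1)=\tfrac1{8K}D_{h_0}(x,y).
\]
Thus $\alpha(h_0)\ge1/(8K)$ for every $h_0\in\HH$.
\end{proof}
In particular, on a stable class even the rate $O(1/(k\log^2k))$ implies a polynomial acceleration.

\subsection{Non-Convex Problems}
\begin{theorem}[Non-Convex Lower Bound]\label{T:lownonconvex}
For each $0<\alpha\le1$ there is $c>0$ with the following property. Let $\uL\ge4\lL>0$ and $0<\varepsilon\le c\Delta$. There is a problem satisfying Assumption \ref{A}, with $f\equiv0$ and $g(0)-\inf g\le\Delta$, on which every Bregman first-order method started at $0$ needs at least
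\[
c\left(\frac{\uL}{\lL}\right)^{1/q}\frac\Delta\varepsilon
\]
evaluations to form a point with $\GG(x)\le\varepsilon$.
\end{theorem}
\begin{proof}
\emph{The instance.} Let $\varphi(t)=|t|^q$ and $\phi(t)=\varphi(t-1)+\varphi(t+1)$. Fix a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[\frac12,\infty)$. Fix a smooth function $\omega\ge0$, supported in $[-\frac12,\frac12]$, with $\omega'(0)=q$.

The Hessian of $\chi(r)\omega(s)$ lies between two constant multiples of $\operatorname{diag}(\mathbf 1_{|r|\le1/2},\mathbf 1_{|s|\le1/2})$, and $\phi''$ is bounded below by a positive constant on $[-\frac12,\frac12]$. So there is $C\ge1$, depending only on $q$, such that both functions
\begin{equation}\label{E:link}
C\big(\phi(r)+\phi(s)\big)\pm\chi(r)\omega(s)
\end{equation}
are convex.

Let $m\ge2$ and $N\ge1$ be integers. The variables are $x_{j,i}$ for $1\le j\le N$ and $1\le i\le m$, in lexicographic order. Write $s_j=x_{j,1}$, $r_j=x_{j,m}$ and $r_0=1$. Define
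\begin{align*}
V_j(x)&=\varphi(s_j-1)+m^{q-1}\sum_{i<m}\varphi(x_{j,i}-x_{j,i+1}),\\
g(x)&=\sum_{j=1}^N\big[V_j(x)+\chi(r_{j-1})\omega(s_j)\big],\\
h(x)&=\sum_{j=1}^N\Big[C\big(\phi(s_j)+\phi(r_j)\big)+\frac1m\sum_{i<m}\big(\varphi(x_{j,i}-x_{j,i+1})+\varphi(x_{j,i}+x_{j,i+1})\big)\Big].
\end{align*}
Then $h$ is a kernel, and $\alpha(h)\ge\alpha$ by Lemma \ref{L:power}. By \eqref{E:link} and $m^q\ge2$, the functions $h+g$ and $m^qh-g$ are convex. Also $g\ge0$ and $g(0)\le(1+\omega(0))N$.

\emph{Propagation.} The function $\phi$ is minimal at $0$, so $h(P_kx)\le h(x)$ as in Proposition \ref{P:chain}. Moreover,
\[
\varphi'(0)=0,\qquad\chi'(0)=0,\qquad\varphi'(-1)+\chi(0)\omega'(0)=0.
\]
Hence a partial derivative of $g$, other than the first, vanishes when its variable and both neighboring variables are zero. Lemma \ref{L:chain} applies. Every point formed with fewer than $mN$ evaluations therefore has $r_N=0$.

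\emph{Such points are not stationary.} Let $r_N=0$, and let $j$ be the least index with $r_j<\frac12$. Then $\chi(r_{j-1})=0$. Put $V=V_j(x)$. By H\"older's inequality,
\[
|x_{j,i}-1|\le|s_j-1|+\sum_{l<m}|x_{j,l}-x_{j,l+1}|\le2V^{1/q}\qquad(1\le i\le m).
\]
Taking $i=m$ shows that $V\ge1/16$.

For $0<t<1$, obtain $u$ from $x$ by replacing each $x_{j,i}$ with $x_{j,i}+t(1-x_{j,i})$, for this $j$ only. This multiplies $V_j$ by $(1-t)^q$. It also increases $r_j$, so the term $\chi(r_j)\omega(s_{j+1})$, if present, does not increase. Hence $g(u)\le g(x)-tV$.

In $h$, the copies of $\varphi$ that are affected have total weight at most $2+4C$, and their arguments change by at most $4tV^{1/q}$. Lemma \ref{L:power} gives $D_h(u,x)\le32(2+4C)t^qV$. So, with $\lL=1$,
\[
\GG(x)\ge g(x)-g(u)-2D_h(u,x)\ge\big(t-64(2+4C)t^q\big)V .
\]
Since $q>1$, a small fixed $t$ gives $\GG(x)\ge c_1$, where $c_1>0$ depends only on $q$.

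\emph{Scaling.} Multiply $g$ by $2\varepsilon/c_1$ and $h$ by $2\varepsilon/(c_1\lL)$, and take
\[
m=\left\lfloor(\uL/\lL)^{1/q}\right\rfloor\ge2,\qquad N=\left\lfloor\frac{c_1\Delta}{2(1+\omega(0))\varepsilon}\right\rfloor .
\]
If $c$ is small enough, then $N\ge1$. The scaled problem satisfies Assumption \ref{A} and has initial gap at most $\Delta$. Every point formed with fewer than $mN$ evaluations has $\GG(x)\ge2\varepsilon$. This proves the theorem.
\end{proof}

\begin{remark}[General Deterministic Methods]
The lower bounds in Theorems \ref{T:lowconvex} and \ref{T:lownonconvex} extend to all deterministic algorithms that learn $g$, $h$ and $h^*$ through values and gradients at query points, with every query counted. We use the standard rotation argument \cite{CDHS2}.

For an instance on $\R^n$ and a matrix $U\in\R^{(2n+1)\times n}$ with orthonormal columns, consider
\[
g(U^Tx)\qquad\text{and}\qquad h(U^Tx)+\tfrac12\|x-UU^Tx\|^2 .
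\]
The curvature bounds, the symmetry coefficient and the error measures are preserved. Choose the $i$-th column after the $i$-th query, orthogonal to all queries so far. Choose the remaining columns orthogonal to all queries and to the output. By the invariance of the spaces $E_i$ in Lemma \ref{L:chain}, the $i$-th answer depends only on the first $i$ columns, so this choice is consistent. After $k<n$ queries, the output $x$ satisfies $U^Tx\in E_k$, which is all that the two proofs require.
\end{remark}

\end{document}
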